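\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\umod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title[Hereditary stable slices]
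 {Hereditary stable slices of self-injective algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skowro\'nski and Yamagata characterized the self-injective algebras having a
hereditary almost right regular stable slice. We give a short proof of their
theorem, over any field, which depends neither on the theory of deforming
ideals nor on the representation theory of self-injective algebras of tilted
type.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Throughout, $K$ is a field, algebras are finite-dimensional, basic and
connected over $K$, and modules are finite-dimensional right modules unless
stated otherwise. We write $D=\Hom_K(-,K)$. For an algebra $A$, the symbols
$\mod A$, $\Gamma_A$, $\tau_A$ and $\nu_A$ stand for its module category,
Auslander-Reiten quiver, Auslander-Reiten translation and Nakayama functor.
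Self-injective algebras $A$ and $A'$ are \emph{socle equivalent} if
$A/\soc A\cong A'/\soc A'$.

Many self-injective algebras are, up to socle equivalence, orbit algebras of the
repetitive category $\wB$ of a \emph{tilted} algebra $B$, that is, of the
endomorphism algebra of a tilting module over a hereditary algebra. The modules
over these orbit algebras were studied in \cite{ANS,EKS,HW}. Skowro\'nski and
Yamagata gave ring-theoretic criteria for recognizing such algebras in
\cite{SY1,SY2}, and criteria involving finitely many modules in \cite{SY3,SY}.
The latter use the following notions.

Let $A$ be self-injective. A \emph{stable slice} of $\Gamma_A$ is a connected
acyclic full valued subquiver $\Delta$, containing no projective module, such
that
\begin{enumerate}
\item[(S)] if $U\to W$ is an arrow of $\Gamma_A$ with $U$ in $\Delta$ and $W$
non-projective, then $W$ or $\tau_AW$ lies in $\Delta$.
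\end{enumerate}
The definition in \cite{SY} also lists the dual condition, on arrows ending in
$\Delta$. It is equivalent to (S), since arrows $U\to W$ correspond to arrows
$\tau_AW\to U$. A finite stable slice $\Delta$ is \emph{almost right regular} if
each of its vertices of the form $\rad P$, with $P$ indecomposable projective,
is a sink of $\Delta$. It is \emph{hereditary} if the direct sum of its modules
has a hereditary endomorphism algebra with valued quiver $\Delta^{\op}$.

Our purpose is to give a simpler proof of the main result of \cite{SY}.

\begin{theorem}[Skowro\'nski and Yamagata]
\label{th:main}
For a self-injective algebra $A$ over a field $K$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $\Gamma_A$ has a hereditary almost right regular stable slice.
\item $A$ is socle equivalent to $\wB/(\varphi\nu_{\wB})$ for a tilted algebra
$B$ and a positive automorphism $\varphi$ of $\wB$.
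\end{enumerate}
If $K$ is algebraically closed, or just perfect, then ``socle equivalent'' can
be replaced by ``isomorphic''.
\end{theorem}

The only earlier proof known to us is that of \cite{SY}, which is also outlined
in the survey \cite{SY4}. It shows that the annihilator $I$ of the slice has a
tilted factor algebra and satisfies an annihilator condition, equivalent to
$l_A(I)=Ie$ in the notation of Section~\ref{sec:orbit}. That condition is
obtained by following almost split sequences through several auxiliary algebras
and applying \cite[Section~5]{SY1}. The structure theorems of \cite{SY1,SY2} are
then quoted. The converse is proved separately for representation-infinite
algebras, Nakayama algebras and the remaining algebras, using among others
\cite{ANS,EKS,HW,JPS}.

We keep the ideal $I$ and the annihilator condition, and replace the rest by
three short arguments.
\begin{itemize}
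\item The annihilator condition follows from a dimension count: its failure is
measured by a linear form on $K_0(A/I)$ which vanishes on the slice
(Proposition~\ref{prop:count}).
\item The structure theorem is proved directly. The Nakayama automorphism of $A$
gives a covering functor whose fibres are linearly ordered, and
$\varphi\nu_{\wB}$ is the successor map (Theorem~\ref{th:orbit}).
\item For the converse, the slice is the boundary of a class of $\wB$-modules
closed under predecessors. The representation type plays no role
(Proposition~\ref{prop:exist}).
\end{itemize}
Besides textbook Auslander-Reiten theory and tilting theory
\cite{ARS,FA1,FA2}, we use only Happel's equivalence and the basic properties
of push-down functors. Both are stated in Section~\ref{sec:suff}.

Several ideas are borrowed. The algebra $A'$ in Section~\ref{sec:orbit} is a
variant of the algebra $A[I]$ of \cite{SY1}. Proposition~\ref{prop:tilted}
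follows the usual pattern of proofs that an algebra is tilted, as in
\cite{Bo,L,SY}. The dimension count was suggested by the use of $g$-vectors in
\cite{AIR}. Cutting a derived category along a class closed under paths is a
known method, for which see \cite{AST,CR}.

\section{Orbit algebras of repetitive categories}
\label{sec:orbit}

Let $B$ be an algebra with a complete set $(e_i)_{i\in V}$ of primitive
orthogonal idempotents. The \emph{repetitive category} $\wB$ has objects
$e_{m,i}$, for $m\in\bZ$ and $i\in V$, and we call $m$ the \emph{level} of
$e_{m,i}$. Its only possibly non-zero morphism spaces are
\[
 \wB(e_{m,i},e_{m,j})=e_jBe_i,\qquad
 \wB(e_{m,i},e_{m+1,j})=e_jD(B)e_i=D(e_iBe_j),
\]
and composition comes from the bimodule structures of $B$ and $D(B)$. The shift
$e_{m,i}\mapsto e_{m+1,i}$ is the automorphism $\nu_{\wB}$. An automorphism is
\emph{positive} if it lowers the level of no object. Thus the automorphisms
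$g=\varphi\nu_{\wB}$ with $\varphi$ positive are those which raise the level of
every object. For such $g$, the \emph{orbit algebra} $\wB/(g)$ is the
self-injective algebra given by the category whose objects are the $g$-orbits,
with morphism space $\bigoplus_{t\in\bZ}\wB(x,g^ty)$ from the orbit of $x$ to
that of $y$; see \cite{G}.

Let $A$ be a self-injective algebra and $1=e_1+\dots+e_r$ a decomposition into
primitive orthogonal idempotents. Being basic, $A$ is a Frobenius algebra. So
there are a linear form $\lambda$ and an automorphism $\sigma$ of $A$ such that
the pairing $\lambda(uv)$ is non-degenerate and
\[
 \lambda(uv)=\lambda(\sigma(v)u)\qquad(u,v\in A).
\]
Changing $\lambda$ changes $\sigma$ by an arbitrary inner automorphism, so we may
assume that $\sigma(e_a)=e_{\pi(a)}$ for a permutation $\pi$. The functor
$\nu_A$ is a twist by an automorphism, so it is exact and preserves dimensions.

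Let $I$ be a proper ideal of $A$, and put
\[
 B=A/I,\qquad V=\{i\mid e_i\notin I\},\qquad e=\sum_{i\in V}e_i,\qquad J=l_A(I).
\]
Here $l_A$ and $r_A$ denote left and right annihilators. For an ideal these are
its left and right orthogonal spaces under the pairing. Hence
$J=\sigma(r_A(I))$, $r_A(J)=I$, and there is a bijection
\begin{equation}
\label{eq:dual}
 J\xrightarrow{\ \sim\ }D(B),\quad w\mapsto w^*=\lambda(w\,\cdot\,),
 \qquad\text{with}\quad(\sigma(u)wv)^*=u\,w^*v .
\end{equation}
In particular, $J=\sigma(e)Je$, $\sigma(I)J=0$ and
$e_{\pi(j)}Je_i\cong D(e_iBe_j)$.

For algebraically closed $K$ in the last sentence, the next theorem is due to
Skowro\'nski and Yamagata \cite{SY1,SY2}. The rest of this section is a direct
proof.

\begin{theorem}
\label{th:orbit}
Suppose that $J=Ie$ and that the quiver of $B$ is acyclic. Then $A$ is socle
equivalent to $\wB/(\varphi\nu_{\wB})$ for a positive automorphism $\varphi$ of
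$\wB$. If $K$ is perfect, the two algebras are isomorphic.
\end{theorem}

The hypothesis gives $I\cdot eI=JI=0$ and $r_A(I)\subseteq r_A(J)=I$. Since
$1-e\in I$, it follows that $r_A(I)=eI$, and so
\begin{equation}
\label{eq:sigma}
 \sigma(eI)=Ie=J .
\end{equation}
By acyclicity, each $e_iBe_i$ is a division algebra, and the relations
$i\unlhd j$ for $e_jBe_i\ne0$ generate a partial order on $V$.

\begin{lemma}
\label{lem:pure}
If $i\unlhd j$ and $e_jIe_i\neq0$, then $i=j=\pi(i)$.
\end{lemma}

\begin{proof}
Let $u\in e_bAe_a\setminus I$, and suppose $\pi(a)\in V$. Then
$\sigma(u)\in Ae$, and $\sigma(u)\notin Ie$ by \eqref{eq:sigma}. Hence
$\pi(b)\in V$ and $\pi(a)\unlhd\pi(b)$. By induction along chains,
\[
 a\unlhd b\ \text{ and }\ \pi(a)\in V\quad\Longrightarrow\quad
 \pi(b)\in V\ \text{ and }\ \pi(a)\unlhd\pi(b).
\]
Put $k=\pi^{-1}(j)$. As $0\ne e_jIe_i=e_jJe_i\cong D(e_iBe_k)$, we have $k\in V$
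and $k\unlhd i\unlhd j=\pi(k)$. The implication above now gives
$k\unlhd\pi(k)\unlhd\pi^2(k)\unlhd\cdots$. Since $\pi$ has finite order,
$k=\pi(k)$, and so $k=i=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orbit}]
(1) \emph{Every $\pi$-orbit meets $V$.} Let $f$ be the sum of the $e_a$ over the
orbits which meet $V$. By \eqref{eq:sigma} we have
$(1-e)Ae\subseteq J\subseteq\sigma(e)A$ and
$eA(1-e)\subseteq\sigma^{-1}(J)\subseteq A\sigma^{-1}(e)$. Thus $Ae\subseteq fA$
and $eA\subseteq Af$. Applying powers of $\sigma$ gives $Af=fAf=fA$. So $f$ is
central, and $f=1$.

(2) \emph{Splitting off the radical.} For $i\in V$ we have
$\rad(e_iAe_i)=e_iJe_i$. If this is non-zero, then $\pi(i)=i$ by
Lemma~\ref{lem:pure}, and \eqref{eq:dual} identifies it with $D(e_iBe_i)$, which
is annihilated by $\rad B$. By (1), therefore, the radical of
$C=\bigoplus_ae_aAe_a$ lies in $\soc A$. So $\rad A$ is a bimodule over
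$S=C/\rad C$, and we can form the algebra
\[
 A'=S\oplus\rad A,\qquad (s,u)(t,v)=(st,\ sv+ut+uv),
\]
on which $\sigma$ acts as an automorphism. As $J$ is a non-zero nilpotent ideal,
$A$ is not semisimple, and $\soc A\subseteq\rad A$. The epimorphism
$A'\to A/\soc A$ sending $(c+\rad C,u)$ to the class of $c+u$ has as its kernel
the annihilator of $\rad A'=\rad A$. Thus $A'/\soc A'\cong A/\soc A$. If $K$ is
perfect, then $C\to S$ splits by Wedderburn's principal theorem, and $A'\cong A$.
It remains to show that $A'$ is an orbit algebra of the required form.

(3) \emph{A covering functor.} The subspace
$\bigoplus_{i\in V}e_iSe_i\oplus\bigoplus_{i\lhd j}e_jAe_i$ of $A'$ is closed
under multiplication. By Lemma~\ref{lem:pure}, reduction modulo $I$ maps it
isomorphically onto $B$, and we identify the two. Then
\begin{equation}
\label{eq:split}
 A'e=B\oplus J,\qquad eA'=B\oplus\sigma^{-1}(J).
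\end{equation}
Moreover, each component $e_bA'e_a$ with $a\ne b$ of either left-hand side lies
in just one of the two summands: it lies in $B$ if $a\lhd b$, and in $I$
otherwise.

Regard $A'$ as a category with objects $1,\dots,r$, and identify $D(B)$ with $J$
by \eqref{eq:dual}. Define $F\colon\wB\to A'$ by $F(e_{m,i})=\pi^m(i)$, and by
$F(u)=\sigma^m(u)$ for a morphism $u\in B$ or $u\in J$ starting at level $m$.
This is a faithful functor, by \eqref{eq:dual} and $\sigma(J)J=0$. Applying
powers of $\sigma$ to \eqref{eq:split} gives
\begin{equation}
\label{eq:cover}
 A'e_{Fx}=\bigoplus_yF\wB(x,y),\qquad e_{Fy}A'=\bigoplus_xF\wB(x,y).
\end{equation}

(4) \emph{The automorphism.} Each fibre $F^{-1}(a)$ is non-empty by (1), is
stable under a non-trivial power of $\nu_{\wB}$, and has at most one object on
each level. Ordered by level, it is thus a copy of $\bZ$. Let $gx$ be the
successor of $x$ in its fibre. We claim that
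\begin{equation}
\label{eq:deck}
 F\wB(gx,gy)=F\wB(x,y)\qquad\text{for all objects }x,y .
\end{equation}

First consider the fibres over $a\neq b$, where we may assume $e_bA'e_a\ne0$. By
the sentence following \eqref{eq:split}, the relation $\wB(x,y)\ne0$ is a
bijection $x\mapsto y$ from $F^{-1}(a)$ to $F^{-1}(b)$, and
$F\wB(x,y)=e_bA'e_a$ for corresponding objects. This bijection raises levels by
$0$ or $1$. So it preserves the order, and therefore commutes with $g$.

Now consider pairs in one fibre $F^{-1}(a)$. We have $F\wB(x,x)=e_aSe_a$. If
$\rad(e_aAe_a)\neq0$, then $\pi(a)=a$, so $gx=\nu_{\wB}x$ and
$F\wB(x,gx)=\rad(e_aAe_a)$. All other morphism spaces within the fibre vanish.
This proves \eqref{eq:deck}.

As $F$ is faithful, $g$ extends uniquely to an automorphism of $\wB$ with
$Fg=F$. Its orbits are the fibres of $F$, so \eqref{eq:cover} gives
$\wB/(g)\cong A'$. Finally, $g$ raises all levels, so $g\nu_{\wB}^{-1}$ is
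positive.
\end{proof}

\section{Proof of the necessity part of Theorem~\ref{th:main}}
\label{sec:nec}

Let $A$ be self-injective, $\Delta$ a finite stable slice of $\Gamma_A$, $M$ the
direct sum of its modules, and $H=\End_A(M)$. For $X$ in $\Delta$, write the
almost split sequence starting at $X$ as
\begin{equation}
\label{eq:ar}
 0\to X\xrightarrow{(u_X,\,u'_X)}E_X\oplus E'_X\to\tau_A^{-1}X\to0,
\end{equation}
where $E_X\in\add M$ and $E'_X$ has no summand in $\Delta$.

\begin{lemma}
\label{lem:her}
The slice $\Delta$ is hereditary if and only if composition with $u_X$ is a
bijection $u_X^*\colon\Hom_A(E_X,M)\to\rad_A(X,M)$ for every $X$ in $\Delta$.
\end{lemma}

\begin{proof}
The source of $u_X^*$ is a projective left $H$-module, and its target is the
radical of the indecomposable projective module $\Hom_A(X,M)$. The top of the
target, which defines the arrows of the quiver of $H$ at $X$, maps onto
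$\rad_A(X,M)/\rad_A^2(X,M)$, which defines the arrows of $\Delta$ starting at
$X$. The top of the source maps bijectively onto the latter space. So $H$ has
valued quiver $\Delta^{\op}$ exactly when every $u_X^*$ is a projective cover. In
that case, $H$ is hereditary exactly when these covers are bijective.
\end{proof}

Assume from now on that $\Delta$ is hereditary and almost right regular. Let $I$
be the annihilator of $M$, and define $B$, $V$, $e$ and $J$ as in
Section~\ref{sec:orbit}. Call a module in $\Delta$ \emph{ordinary} if it is not
the radical of an indecomposable projective module. Let $L$ be the direct sum of
the modules $\tau_A^{-1}X$ with $X$ ordinary. We record three observations.
\begin{itemize}
\item A non-projective indecomposable summand of $E'_X$ is $\tau_A^{-1}Y$ for an
arrow $Y\to X$ of $\Delta$. Such a $Y$ is not a sink, so it is ordinary. In
particular, $E'_X\in\add L$ for ordinary $X$.
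\item If $X$ is a sink of $\Delta$, then $\rad_A(X,M)=0$ by Lemma~\ref{lem:her}.
\item If $X=\rad Q$ is not ordinary, then $E'_X=Q\oplus X/\soc X$. Since $M$ has
no projective summand, $\soc A\subseteq I$. So $X$ is the largest $B$-submodule
of the injective module $Q$, and is an injective $B$-module.
\end{itemize}

\begin{lemma}
\label{lem:maps}
The following hold.
\begin{enumerate}[\upshape (i)]
\item $L$ is generated by $M$, and $\Hom_A(L,M)=0$.
\item If an $A$-module $Z$ has no summand in $\Delta$, then every composite
$M\to Z\to M$ is zero.
\item If a $B$-module $Z$ has no summand in $\Delta$ and $\Hom_B(L,Z)=0$, then
$\Hom_B(M,Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X$ be ordinary. By induction from the sources of $\Delta$, the module
$E'_X$ is generated by $M$ and $\Hom_A(E'_X,M)=0$. By \eqref{eq:ar},
$\tau_A^{-1}X$ is generated by $M$ and
$\Hom_A(\tau_A^{-1}X,M)\cong\ker u_X^*=0$.

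For (ii) and (iii), consider $f\colon X\to Z$ with $X$ in $\Delta$. It is not a
split monomorphism, so $f=f_1u_X+f_2u'_X$. We use induction from the sinks of
$\Delta$.

(ii) Let $h\colon Z\to M$. If $X$ is a sink, then $hf\in\rad_A(X,M)=0$.
Otherwise $X$ is ordinary, $hf_1=0$ by induction, and $hf_2=0$ by (i).

(iii) If $X$ is ordinary, then $f_1=0$ by induction and $f_2=0$ by assumption.
Otherwise $X$ is an injective $B$-module with simple socle, so $f$ is not a
monomorphism and factors through $X/\soc X\in\add L$. In both cases $f=0$.
\end{proof}

\begin{proposition}
\label{prop:tilted}
We have $\Hom_B(L,B)=0$, there is an exact sequence
\begin{equation}
\label{eq:res}
 0\to M^d\to M'\to D(B)\to0\qquad\text{with }M'\in\add M,
\end{equation}
and $B$ is a tilted algebra.
\end{proposition}

\begin{proof}
For ordinary $X$, the sequence \eqref{eq:ar} lies in $\mod B$ by
Lemma~\ref{lem:maps}(i), so it is almost split there. The other modules in
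$\Delta$ are injective over $B$. Hence $\tau_B^{-1}M=L$. As $M$ is faithful over
$B$, the module $B$ embeds in a power of $M$, and so $\Hom_B(L,B)=0$. This is
equivalent to $\id_BM\le1$, and the Auslander-Reiten formula takes the form
$\Ext^1_B(Z,M)\cong D\Hom_B(L,Z)$. In particular, $\Ext^1_B(M,M)=0$.

Let $0\to M^d\to M'\to D(B)\to0$ be the extension given by a basis of
$\Ext_B^1(D(B),M)$. The connecting map $\Hom_B(M^d,M)\to\Ext^1_B(D(B),M)$ is
onto, so $\Ext^1_B(M',M)=0$, that is, $\Hom_B(L,M')=0$. Suppose that $M'$ has an
indecomposable summand $Z$ outside $\Delta$. Then $\Hom_B(M,Z)=0$ by
Lemma~\ref{lem:maps}(iii), so $Z$ is a summand of $D(B)$. This is impossible,
because a faithful module has a non-zero map to every non-zero injective module.
Thus $M'\in\add M$.

We have shown that $M$ is a cotilting $B$-module. By the tilting theorem, $D(M)$
is a tilting module over the hereditary algebra $H$, with endomorphism algebra
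$B$.
\end{proof}

Tilted algebras have acyclic quivers (see \cite{HR,FA2}), and hence finite global
dimension. So the next proposition and Theorem~\ref{th:orbit} prove that (i)
implies (ii), including the assertion about perfect fields.

\begin{proposition}
\label{prop:count}
We have $J=Ie$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual} and \eqref{eq:res}, the module $J\cong D(B)$ is generated by
$M$. By Lemma~\ref{lem:maps}(ii), every homomorphism $A\to M$ vanishes on $J$.
Hence $J\subseteq I$, and $J=Je\subseteq Ie$. For $i\in V$ put
\[
 \delta_i=\dim Ie_i-\dim Je_i=\dim D(Ae_i)-\dim D(Be_i)-\dim e_iB\ \ge0 .
\]
The classes of the injective modules $D(Be_i)$ form a basis of the Grothendieck
group $K_0(B)$, so $\delta(D(Be_i))=\delta_i$ defines a linear form $\delta$ on
it. For $P\in\add eA$ and $\bar P=P/PI$, this reads
\begin{equation}
\label{eq:delta}
 \delta(\nu_B\bar P)=\dim\nu_AP-\dim\nu_B\bar P-\dim\bar P .
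\end{equation}
We must show that $\delta(D(B))=0$. By \eqref{eq:res}, it suffices to show that
$\delta(X)=0$ for each $X$ in $\Delta$.

Suppose that $X$ is not ordinary. Then $X=D(Be_i)=\rad Q$ for some $i\in V$ and
$Q=\nu_A(e_iA)$. Therefore
\[
 0\le\delta(X)=\dim(Q/\rad Q)-\dim e_iB=\dim(e_iA/\rad e_iA)-\dim e_iB\le0 .
\]

Suppose that $X$ is ordinary. We first note that $\Hom_B(D(B),X)=0$. Indeed, an
indecomposable injective $B$-module $Z$ is generated by $M$, so $\Hom_B(Z,X)=0$
by Lemma~\ref{lem:maps}(ii) unless $Z$ lies in $\Delta$. If it does, then $Z$ is
not ordinary, hence is a sink, and $\Hom_B(Z,X)=\rad_A(Z,X)=0$.

Let $P_1\to P_0\to Y\to0$ be a minimal projective presentation of
$Y=\tau_A^{-1}X$ over $A$. Then $\nu_AP_1$ is the injective envelope of $X$.
Since $X$ and $Y$ are $B$-modules, $P_0$ and $P_1$ lie in $\add eA$. There are
three exact sequences
\begin{gather*}
 0\to X\to\nu_AP_1\to\nu_AP_0\to\nu_AY\to0,\\
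 0\to X\to\nu_B\bar P_1\to\nu_B\bar P_0\to0,\\
 0\to\bar P_1\to\bar P_0\to Y\to0 .
\end{gather*}
The first is the definition of $\tau_AY=X$. The second is left exact because
$\nu_B\bar P_t$ is the largest $B$-submodule of $\nu_AP_t$, and its last map has
cokernel $\nu_BY=D\Hom_B(Y,B)=0$. Applying $\nu_B^{-1}=\Hom_B(D(B),-)$ to it
shows that $\bar P_1\to\bar P_0$ has kernel $\Hom_B(D(B),X)=0$, which gives the
third. Now \eqref{eq:delta} yields
\[
 \delta(X)=\delta(\nu_B\bar P_1)-\delta(\nu_B\bar P_0)
 =(\dim X-\dim\nu_AY)-\dim X+\dim Y=0 .\qedhere
\]
\end{proof}

\section{Proof of the sufficiency part of Theorem~\ref{th:main}}
\label{sec:suff}

We first dispose of socle equivalence, as in \cite[Proposition~4.1]{SY}.

\begin{lemma}
\label{lem:socle}
Whether a self-injective algebra $A$ satisfies Theorem~\ref{th:main}\textup{(i)}
depends only on $\bar A=A/\soc A$.
\end{lemma}

\begin{proof}
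The valued quiver $\Gamma_{\bar A}$ is $\Gamma_A$ with the projective vertices
removed. The modules $\rad P$ and $P/\soc P$, for $P$ indecomposable projective,
are its injective and projective vertices respectively, and
$\tau_{\bar A}W=\tau_AW$ if $W$ is not projective over $\bar A$. So all the
conditions on $\Delta$ other than (S) refer only to $\bar A$. Assume these
conditions, and let $U\to W$ be an arrow of $\Gamma_{\bar A}$ with $U$ in
$\Delta$. If $W=P/\soc P$, then $\tau_AW=\rad P$ has an arrow to $U$, so it is
not in $\Delta$, by almost right regularity. Hence (S) says that $W$ lies in
$\Delta$, or that $W$ is non-projective over $\bar A$ and $\tau_{\bar A}W$ lies
in $\Delta$. This too refers only to $\bar A$.
\end{proof}

We may thus assume that $A=\wB/(g)$, where $g=\varphi\nu_{\wB}$ with $\varphi$
positive, and $B=\End_H(T)$ for a tilting module $T$ over a hereditary algebra
$H$. We work in the Frobenius category $\mod\wB$, to which the terminology of
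slices and the notation \eqref{eq:ar} carry over. Let $\cI$ be the set of
isomorphism classes of its non-projective indecomposable modules, $\tau$ its
Auslander-Reiten translation, and $\Omega$ its syzygy operator.

An automorphism $\psi$ of $\wB$ acts on modules, sending the projective module
$P_x=\wB(-,x)$ to $P_{\psi x}$. In this way $\nu=\nu_{\wB}$ acts as the Nakayama
functor, so $\tau=\nu\Omega^2$. The Auslander-Reiten formula gives
$D\uHom(Y,Z)\cong\uHom(Z,\bS Y)$, where $\bS=\nu\Omega$, and $\bS^2=\nu\tau$.
The permutations $\tau,\Omega,\nu,\varphi$ of $\cI$ commute. We shall use two
general results.

\smallskip
\noindent\emph{Happel's equivalence} \cite[Chapters I--III]{Ha}; see also
\cite{HKR}. Since $B$ has finite global dimension, the embedding of $\mod B$ on
level $0$ extends to a triangle equivalence $D^b(\mod B)\simeq\umod\wB$. Tilting
gives $D^b(\mod H)\simeq D^b(\mod B)$. Under the composite, an injective
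$H$-module $Q$ goes to the $B$-module $\Hom_H(T,Q)$ on level $0$. The
$\tau$-orbits of the indecomposable injective $H$-modules form a subset $\cC$ of
$\cI$ which is closed under arrows between non-projective modules and contains
no oriented cycle.

\smallskip
\noindent\emph{The push-down functor} \cite[Section~3]{G}; for an arbitrary field
see \cite{GG1,GG2}, where it is the functor forgetting a $\bZ$-grading of $A$.
The exact functor $F_*\colon\mod\wB\to\mod A$ preserves projective modules,
indecomposable modules and almost split sequences, and
\[
 \Hom_A(F_*Y,F_*Z)\cong\bigoplus_{t\in\bZ}\Hom(Y,g^tZ).
\]
Indecomposable modules with isomorphic images lie in the same $g$-orbit.
\smallskip

Let $\preceq$ be the smallest preorder on $\cI$ such that $Y\preceq Z$ whenever
$\uHom(Y,Z)\ne0$ or $Z=\tau^{-1}Y$. It is invariant under $\tau$, $\Omega$, $\nu$
and $\varphi$. Call $\cL\subseteq\cI$ \emph{closed} if $Y\preceq Z\in\cL$ implies
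$Y\in\cL$. Its \emph{boundary} is then
\[
 \partial\cL=\{Y\in\cL\mid\tau^{-1}Y\notin\cL\}.
\]
For example, the shifts $Z[k]$, with $k\le0$, of the indecomposable $H$-modules
$Z$ form a closed set $\cL_0$, whose boundary consists of the indecomposable
injective $H$-modules. Translating by powers of $\tau$, we deduce that
\begin{equation}
\label{eq:directing}
 \tau^{-1}X\not\preceq X\qquad\text{for all }X\in\cC .
\end{equation}

\begin{lemma}
\label{lem:order}
If $Y,Z\in\cI$ and $\Hom(Y,Z)\neq0$, then $Y\preceq Z\preceq\nu\tau Y$. In
particular, $Y\preceq\tau^{-1}Y\preceq\nu Y$ for all $Y\in\cI$.
\end{lemma}

\begin{proof}
An indecomposable summand $W$ of the image of a non-zero map $Y\to Z$ is a
quotient of $Y$ and a submodule of $Z$. Hence $W\in\cI$, and neither $Y\to W$
nor $W\to Z$ factors through a projective module. So $Y\preceq W\preceq Z$, and
by duality $Z\preceq\bS W\preceq\bS^2Y$. For the last assertion, apply this to
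the identity of $\tau^{-1}Y$.
\end{proof}

\begin{lemma}
\label{lem:boundary}
Let $\cL$ be closed and $X\in\cC\cap\partial\cL$. Let $\Sigma$ be the connected
component of $X$ in the full subquiver of $\Gamma_{\wB}$ on $\partial\cL$. Then
$\Sigma$ is a finite stable slice, and the following hold for $Y$ in $\Sigma$ and
$Z\in\cL$.
\begin{enumerate}[\upshape (i)]
\item $\Hom(E'_Y,Z)=0$, and $u_Y^*\colon\Hom(E_Y,Z)\to\rad(Y,Z)$ is bijective.
\item If $Y\preceq Z$, then $\Sigma$ contains a path, possibly trivial, from $Y$
to $Z$, and $\Hom(Y,Z)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quiver $\Sigma$ lies in $\cC$ and meets each $\tau$-orbit at most once, so it
is finite and acyclic. Let $Y\to W$ be an arrow with $Y$ in $\Sigma$ and
$W\in\cI$. Then $\tau^{-1}Y\preceq\tau^{-1}W$, so $\tau^{-1}W\notin\cL$. Also
$\tau W\preceq Y$, so $\tau W\in\cL$. Hence $W$ lies in $\Sigma$ if $W\in\cL$, and
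$\tau W$ lies in $\Sigma$ otherwise. This proves (S).

(i) As just seen, the non-projective indecomposable summands of $E'_Y$ lie
outside $\cL$, and so does $\tau^{-1}Y$. By Lemma~\ref{lem:order}, none of these
has a non-zero map to $Z$. If $E'_Y$ has an indecomposable projective summand
$P$, then $\Hom(P,Z)=\Hom(P/\soc P,Z)=\Hom(\tau^{-1}Y,Z)=0$. Now apply
$\Hom(-,Z)$ to \eqref{eq:ar}.

(ii) By (i) and induction from the sinks, $\Hom(Y,Z)\ne0$ implies that $\Sigma$
contains a path from $Y$ to $Z$. A chain witnessing $Y\preceq Z$ lies in $\cL$,
so it stays in $\Sigma$ and each of its steps is given by a non-zero map. By (i),
the direct sum of the modules in $\Sigma$ has a hereditary endomorphism algebra.
Non-zero maps between indecomposable projective modules over a hereditary
algebra are injective, so the composite of the steps is non-zero.
\end{proof}

\begin{proposition}
\label{prop:exist}
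One can choose $\cL$ and $X$ so that $\Sigma$ is almost right regular and
$\Hom(Y,g^tZ)=0$ for all $Y,Z$ in $\Sigma$ and all $t\ne0$.
\end{proposition}

\begin{proof}
If $\cC$ contains no module $\rad P_x$, take $\cL=\cL_0$ and any
$X\in\partial\cL_0$. Then $\Sigma$ is trivially almost right regular. Its modules
are supported on level $0$, so $Y$ and $g^tZ$ have disjoint supports for
$t\ne0$.

Otherwise, choose $X=\rad P_x$ in $\cC$ and put
\[
 \cL=\{Z\in\cI\mid Z\preceq\varphi^{-k}X\text{ for some }k\ge0\}.
\]
This set is closed, and it is mapped into itself by $\varphi^{-1}$ and by
$\nu^{-1}$. The automorphism $\varphi$ commutes with $\nu$ on objects and so
permutes the finitely many $\nu$-orbits. Hence $\varphi^dx=\nu^cx$ for some
$d\ge1$, and $c\ge0$ because $\varphi$ is positive. If we had
$\tau^{-1}X\preceq\varphi^{-k}X$, then also $X\preceq\varphi^{-k}X$, and so
\[
 \tau^{-1}X\preceq\varphi^{-k}X\preceq\varphi^{-2k}X\preceq\dots\preceq
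 \varphi^{-dk}X=\nu^{-ck}X\preceq X,
\]
contrary to \eqref{eq:directing}. Thus $X\in\partial\cL$, and $\Sigma$ is
defined.

Suppose that $\Sigma$ has an arrow $Y\to Y'$ with $Y=\rad P$ and $P$
indecomposable projective. We have $Y'\preceq\varphi^{-k}X=\rad P'$ for some
$k\ge0$ and some indecomposable projective $P'$. By Lemma~\ref{lem:boundary}(ii)
and acyclicity, $P\not\cong P'$ and there is a non-zero map $\rad P\to\rad P'$.
It extends to a map $P\to P'$, whose image lies in $\rad P'$. As $P$ is a summand
of $E'_Y$, this contradicts Lemma~\ref{lem:boundary}(i). So $\Sigma$ is almost
right regular.

Finally, suppose that $\Hom(Y,g^tZ)\ne0$ with $Y,Z$ in $\Sigma$. By
Lemma~\ref{lem:order}, $Y\preceq g^tZ\preceq\nu\tau Y$, and therefore
\[
 \tau^{-1}Y\preceq\nu Y\preceq\varphi^t\nu^{t+1}Z,\qquad
 \tau^{-1}Z\preceq\varphi^{-t}\nu^{1-t}Y .
\]
If $t<0$, the first relation puts $\tau^{-1}Y$ in $\cL$. If $t>0$, the second
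puts $\tau^{-1}Z$ in $\cL$. Hence $t=0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th:main}]
Take $\Sigma$ as in Proposition~\ref{prop:exist}, and let $\Delta$ be the full
valued subquiver of $\Gamma_A$ on the modules $F_*Y$ with $Y$ in $\Sigma$. The
functor $F_*$ is fully faithful on direct sums of modules in $\Sigma$. No summand
of $F_*E'_Y$ lies in $\Delta$: otherwise $E'_Y$ would have a summand $g^tZ$ with
$Z$ in $\Sigma$ and $t\ne0$, giving $\Hom(Y,g^tZ)\neq0$. So $F_*$ carries the
sequences \eqref{eq:ar} for $\Sigma$ to those for $\Delta$, and identifies the
two quivers. Since $F_*$ commutes with the Auslander-Reiten translations,
$\Delta$ is a finite stable slice. It is almost right regular, because a module
is the radical of an indecomposable projective module exactly when its sequence
\eqref{eq:ar} has a projective middle summand. It is hereditary by
Lemmas~\ref{lem:boundary}(i) and~\ref{lem:her}.
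\end{proof}

We close by running both constructions on the algebra used as an example in
\cite{SY}.

\begin{example}
Let $A$ be given by arrows $\alpha\colon1\to3$, $\beta\colon3\to1$,
$\gamma\colon3\to2$, $\eta\colon2\to3$ and relations $\beta\alpha=\gamma\eta$,
$\alpha\beta=\eta\gamma=0$. It is the orbit algebra $\wB/(\varphi\nu_{\wB})$,
where $B$ is the path algebra of $1\to3\leftarrow2$ and $\varphi$ interchanges
$1$ and $2$ on each level. If $X$ lifts $\rad e_1A$, then $\cL$ consists of the
predecessors of $X$ and of $\varphi X$. Its boundary pushes down to the slice
\[
 \rad e_1A\longleftarrow e_3A/\soc e_3A\longrightarrow\rad e_2A,
\]
whose two sinks are radicals of projective modules. The annihilator of this
slice is $I=(\alpha,\eta)$, and $A/I$ is the path algebra of $1\leftarrow3\to2$.
Here $e=1$, $I^2=0$ and $\dim I=\dim A/I=5$, so $l_A(I)=Ie$, in agreement with
Proposition~\ref{prop:count}.
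\end{example}

\end{document}
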